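\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Se}{\mathrm{S}}
\newcommand{\LM}{\mathcal{LM}}
\newcommand{\LL}{\mathcal{L}\mathrm{L}^1}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ose}{\omega_{\mathrm{se}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ue}{\mathrm{e}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[Sharp Closability Theorems]{Sharp Closability Theorems for the Sectorial and the Hille--Phillips Calculus}
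\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closability theorem for the sectorial functional calculus is proved which reaches the critical angle, replaces boundedness of the functions by a log-integrable majorant, and needs only weak convergence at a single vector. For bounded semigroups with countable boundary spectrum it yields closability of the Hille--Phillips calculus if $\log^+\|R(iy,A)\|$ is Poisson integrable. On Hilbert spaces, integrability of $\log^+\log^+\|R(iy,A)\|$ suffices.

In a second part, both resolvent conditions are shown to be optimal. In particular, the Hille--Phillips calculus need not be closable, even on a Hilbert space and for uniform convergence of the functions and norm convergence of the operators. This answers a question of Haase.
\end{abstract}

\maketitle

\section{Introduction}

A functional calculus can be enlarged by taking limits only if it is \emph{closable}: whenever $f_n\to0$ and $f_n(A)\to L$, the operator $L$ must vanish. The weaker the two modes of convergence, the larger the resulting calculus.

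Haase \cite{Ha20} built his topological extensions on this notion and stated two closability theorems. The first one \cite[Theorem 11.4]{Ha20}, which extends a result of \cite{Ha05}, concerns a sectorial operator $A$ of angle $\ose(A)$. The functions converge pointwise and boundedly on $\Se_\omega\cup\{0\}$ for a fixed $\omega>\ose(A)$, and the operators converge in a weakened strong sense $\tau_A^s$. The second one \cite[Theorem 13.3]{Ha20} asserts that the Hille--Phillips calculus of every bounded semigroup is closable for pointwise convergence on $\overline{\C_+}$ and a weakened norm convergence $\tau_A^n$. Haase asks whether $\tau_A^s$ can be used there as well. We take up three issues connected with these theorems.

The \emph{first issue} is the boundedness of the functions. We show that it can be replaced by an estimate
\[ |f_n(z)|\le C\exp\bigl(C|z|^\gamma+C|z|^{-\gamma}\bigr),\qquad \gamma<\frac{\pi}{2\ose(A)},\]
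and that this range of $\gamma$ is optimal. Moreover, weak convergence of $f_n(A)x$ for one vector $x$ already forces the limit to be zero.

The \emph{second issue} is the critical angle $\omega=\ose(A)$, which is the relevant one for semigroups. Suppose that $-A$ generates a bounded semigroup and that $\sigma(A)\cap i\R$ is countable. We prove that the Hille--Phillips calculus is closable for bounded pointwise convergence and $\tau_A^s$ provided that
\begin{equation}\label{log}
\int_\R\frac{\log^+\|R(iy,A)\|}{1+y^2}\,dy<\infty .
\end{equation}
On a Hilbert space it is enough that
\begin{equation}\label{loglog}
\int_\R\frac{\log^+\log^+\|R(iy,A)\|}{1+y^2}\,dy<\infty .
\end{equation}

The \emph{third issue} is whether such hypotheses are needed. The Gelfand theory argument for \cite[Theorem 13.3]{Ha20} shows only that a certain operator is quasinilpotent, and that theorem turns out to be false as stated. For \emph{every} increasing majorant of the resolvent that violates \eqref{loglog} we construct a bounded semigroup on a Hilbert space, without spectrum on $i\R$, such that $f_n\to0$ uniformly and $f_n(A)\to L\ne0$ in norm. We do the same for \eqref{log} on Banach spaces. So Haase's question has a negative answer, and \eqref{log} and \eqref{loglog} are the exact thresholds. Countability cannot be dropped on Banach spaces. Whether it can be dropped on Hilbert spaces is not decided here.

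Several of our tools have a history. Continuing a local resolvent and removing its isolated singularities by a Phragm\'en--Lindel\"of argument is a classical method, see Atzmon \cite{At}. Countable spectrum plays a similar role in the semisimplicity theorems for algebras generated by isometric groups, see Mustafayev \cite{Mu}. The Plancherel estimate behind \eqref{loglog} is that of Gomilko \cite{Go} and Shi and Feng \cite{SF}. It also underlies the Besov calculus of Batty, Gomilko and Tomilov \cite{BGT}, whose convergence lemma requires bounded Besov norms. Condition \eqref{loglog} has the form known from Levinson's log-log theorem. Our Hilbert space example is a triangular semigroup of the type introduced by Foguel \cite{Fo} and Peller \cite{Pe}. It exploits bounded functions of large radial variation, as in Rudin \cite{Ru}.

\medskip
The first part contains the general closability theorem (Section \ref{s.main}) and its consequences for sectorial operators (Section \ref{s.sec}) and semigroups (Section \ref{s.sgr}). The second part can be read independently. After a common preparation (Section \ref{s.prep}) it treats Hilbert spaces (Section \ref{s.hil}) and Banach spaces (Section \ref{s.ban}).

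\subsection*{Notation and Terminology}

Throughout, $X$ is a complex Banach space, $R(z,A)=(z-A)^{-1}$, $\Se_\theta=\{z\neq0:|\arg z|<\theta\}$ and $\C_+=\Se_{\pi/2}$. The letter $C$ denotes varying constants. The sectorial calculus is that of \cite[Section 10]{Ha20}. Thus $\cE(\Se_\omega)$ consists of the bounded holomorphic functions that are integrable for $|dz|/|z|$ along the rays in $\Se_\omega$, and $\cE_e=\cE\oplus\C\mathbf 1\oplus\C(1+z)^{-1}$. The operator $f(A)$ is defined if the operators $e(A)$ with $e,ef\in\cE_e$ have trivial common kernel. We write $f\in H^\infty(\Se_\omega\cup\{0\})$ if $f\in H^\infty(\Se_\omega)$ and $f(0):=\lim_{z\searrow0}f(z)$ exists.

A \emph{bounded semigroup} $T$ is strongly continuous on $(0,\infty)$, and its generator $-A$ is assumed to be an operator. By $\LM$ we denote the algebra of Laplace transforms of bounded measures on $\R_+$, normed by total variation, and by $\LL$ the ideal coming from $L^1(\R_+)$. For $f\in\LM$, $f(A)$ is given by the Hille--Phillips calculus and $\|f\|_\infty=\sup_{\C_+}|f|$. We put $e_t(w)=\ue^{-tw}$.

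Let $L_n,L$ belong to the commutant $\cA_A$ of $(1+A)^{-1}$. Then $L_n\to L$ in $\tau_A^s$ (in $\tau_A^n$) if $DL_n\to DL$ strongly (in norm) for all $D$ in some subset of the commutant of $\cA_A$ with trivial common kernel.

\part{Closability}

\section{The Closability Theorem}\label{s.main}

Fix $\theta\in(0,\pi)$, put $\beta=\pi/(2\theta)$, and let $m$ be the harmonic measure of $\Se_\theta$ at $1$. On each boundary ray,
\[ dm=\frac{\beta}{\pi}\,\frac{r^{\beta-1}}{1+r^{2\beta}}\,dr .\]
A function $F$ on $\partial\Se_\theta$ is \emph{log-integrable} if $\int\log^+|F|\,dm<\infty$. We consider closed operators $A$ with the following properties.
\begin{itemize}
\item[(H1)] $\sigma(A)\subseteq\overline{\Se_\theta}$ and $\|R(z,A)\|\le C/\dist(z,\Se_\theta)$ for $z\notin\overline{\Se_\theta}$.
\item[(H2)] $\sigma(A)\cap\partial\Se_\theta$ is countable.
\item[(H3)] $\langle R(\cdot,A)x,x'\rangle$ is log-integrable for all $x\in X$, $x'\in X'$.
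\end{itemize}
By (H1), $A$ is sectorial with $\ose(A)\le\theta$. Conversely, a sectorial operator satisfies (H1)--(H3) for every $\theta>\ose(A)$. A sequence $(f_n)$ is called \emph{admissible} in either of two cases:
\begin{itemize}
\item[1)] Each $f_n$ lies in $H^\infty(\Se_{\omega_n}\cup\{0\})$ for some $\omega_n\in(\theta,\pi)$, and $f_n(A)$ is defined in the sectorial calculus, possibly as an unbounded operator.
\item[2)] $\theta=\pi/2$, $-A$ generates a bounded semigroup, and each $f_n$ lies in $\LM$.
\end{itemize}

\begin{thm}\label{t.main}
Let $A$ satisfy {\rm(H1)--(H3)}. Let $(f_n)$ be admissible, suppose that $f_n\to0$ pointwise on $\partial\Se_\theta$, and that $\sup_n|f_n|$ is log-integrable.
\begin{itemize}
\item[a)] If $x\in\bigcap_n\dom f_n(A)$ and $f_n(A)x\to y$ weakly, then $y=0$.
\item[b)] If the operators $f_n(A)$ are bounded and $f_n(A)\to L$ in $\tau_A^s$, then $L=0$.
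\end{itemize}
\end{thm}

The proof uses the Smirnov class $N^+$ of $\Se_\theta$, which consists of the quotients of bounded holomorphic functions by bounded outer functions. For $Q\in N^+$, the function $\log^+|Q|$ is dominated by the Poisson integral of an integrable function \cite[Chapter II]{Ga}. The log-integrable functions form a complete metrizable topological vector space $L_{\log}$ under the distance $\int\log(1+|F-G|)\,dm$. Boundary values identify $N^+$ with a closed subspace of it \cite{Ya}.

\begin{lem}\label{l.pole}
Let $G$ be holomorphic in a punctured neighbourhood of a point $\lambda\in\partial\Se_\theta\cup\{\infty\}$. Suppose that $G$ agrees inside $\Se_\theta$ with some $Q\in N^+$, and that $|G(z)|\le C/\dist(z,\Se_\theta)$ outside $\overline{\Se_\theta}$. Then $G$ has at most a pole at $\lambda$.
\end{lem}

\begin{proof}
We move $\lambda$ to infinity. For $\lambda=\infty$ put $z(w)=w$, for $\lambda=0$ put $z(w)=1/w$, and in both cases let $\alpha=\theta$. Otherwise put $z(w)=\lambda-\nu/w$, where $\nu$ is the outer unit normal at $\lambda$, and let $\alpha=\pi/2$. Write $b=\pi/(2\alpha)$ and $g(w)=G(z(w))$. For large $|w|$ we have $z(w)\in\Se_\theta$ if $w\in\Se_\alpha$, and
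\begin{equation}\label{e.out}
|g(w)|\le C|w|^2/\dist(w,\Se_\alpha)\qquad(w\notin\overline{\Se_\alpha}).
\end{equation}

The function $\tau(z)=(z^\beta-1)/(z^\beta+1)$ maps $\Se_\theta$ conformally onto the unit disc, and $\log^+|Q\circ\tau^{-1}|\le P[h]$ for some integrable $h\ge0$ on the circle. The integral of $P[h](\rho\ue^{it})$ over an interval of length $s$ is at most $\sup_{|J|=s}\int_Jh$, which tends to $0$ with $s$. Hence the area integral of $P[h]$ over the points within distance $s$ of $\tau(\lambda)$ is $o(s)$. For large $w\in\Se_\alpha$,
\[ |\tau(z(w))-\tau(\lambda)|\le C|w|^{-b},\qquad |(\tau\circ z)'(w)|\asymp|w|^{-b-1}.\]
So the area integral of $\log^+|g|$ over $\Se_\alpha\cap\{r<|w|<2r\}$ is $o(r^{b+2})$. By \eqref{e.out}, the rest of the annulus contributes $O(r^2\log r)$. Subharmonicity now gives $\log^+|g(w)|=o(|w|^b)$.

Write $g=g_0+g_1$ with $g_0$ entire and $g_1$ bounded near infinity. The complement of the shifted sector $\Se_\alpha-1$ has positive distance from $\Se_\alpha$, so $|g_0(w)|\le C(1+|w|^2)$ there. By the Phragm\'en--Lindel\"of theorem \cite[5.62]{Ti}, a function that is holomorphic on a closed sector of opening $\pi/b$, bounded on its boundary and of growth $\exp(o(|w|^b))$ is bounded. Applied to $g_0(w)/(w+2)^2$ on $\Se_\alpha-1$, this shows that $g_0$ is a polynomial.
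\end{proof}

\begin{prop}\label{p.core}
Let $A$ satisfy {\rm(H1)--(H3)} and let $x,u_n\in X$. Let $f_n$ and $Q_n$ be continuous functions on $\overline{\Se_\theta}\setminus\{0\}$, with values in $\C$ and $\dom A\subseteq X$, respectively. Suppose that $Q_n$ is holomorphic in $\Se_\theta$, that $\|Q_n(z)\|\le C_n(1+|z|^{-1})$, and that
\begin{equation}\label{e.Q}
(z-A)Q_n(z)=u_n-f_n(z)x\qquad(z\in\partial\Se_\theta\setminus\{0\}).
\end{equation}
If $f_n\to0$ pointwise on $\partial\Se_\theta\setminus\{0\}$, $\sup_n|f_n|$ is log-integrable, and $u_n\to y$ weakly, then $y\in\ker A$.
\end{prop}

\begin{proof}
The hypotheses survive the passage to convex combinations of tails. By Mazur's theorem we may therefore suppose that $u_n\to y$ in norm. Fix $x'\in X'$ and put $F_u=\langle R(\cdot,A)u,x'\rangle$. By (H2) and (H3), $u\mapsto F_u$ maps $X$ into $L_{\log}$. Its graph is closed, so it is continuous. By dominated convergence, $f_nF_x\to0$ in $L_{\log}$. Hence
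\[ \langle Q_n(\cdot),x'\rangle=F_{u_n}-f_nF_x\longrightarrow F_y\quad\text{in }L_{\log}.\]
The functions on the left belong to $N^+$. So $F_y$ is the boundary function of some $Q\in N^+$.

Let $E=(\sigma(A)\cap\partial\Se_\theta)\cup\{0\}$. Near a point of $\partial\Se_\theta\setminus E$, the function $Q-F_y$ is holomorphic on a half-disc and has non-tangential limit zero almost everywhere on the diameter. By the Luzin--Privalov theorem \cite[III.D]{Ko} it vanishes. Thus $Q$ on $\Se_\theta$ and $F_y$ off $\Se_\theta$ define one holomorphic function $G$ on $\C\setminus E$.

Suppose that $G$ does not extend holomorphically to $\C\setminus\{0\}$. The set of nonzero points where it fails to extend is countable and locally compact, so it has an isolated point $\lambda$. By Lemma \ref{l.pole}, $\lambda$ is a pole. On the other hand, \eqref{e.Q} shows that $y\in\overline{\ran}(\lambda-A)$. Let $\nu$ be the outer normal at $\lambda$. As $\eps\searrow0$, the operators $\eps R(\lambda+\eps\nu,A)$ are bounded by (H1), and hence tend strongly to zero on $\overline{\ran}(\lambda-A)$. So $\eps G(\lambda+\eps\nu)\to0$, a contradiction.

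By Lemma \ref{l.pole} at $0$ and $\infty$, $G$ is a Laurent polynomial. As $|G(z)|\le C/|z|$ for $z<0$, it is a multiple of $1/z$. Since $x'$ was arbitrary, $AR(z,A)y=zR(z,A)y-y$ does not depend on $z<0$. The resolvent identity gives $v:=R(-1,A)R(-2,A)y\in\ker A$, and then $y=2v\in\ker A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
a) Recall that $\ker A\cap\overline{\ran}A=\{0\}$ \cite[Proposition 2.1.1]{Ha06}.

In case 2), we truncate the representing measures and so change $f_n$ by at most $1/n$ in $\LM$. Thus we may suppose that $f_n$ is the transform of a compactly supported measure $\mu_n$. Then
\[ Q_n(z)=\int_{\R_+}\int_0^t\ue^{-z(t-s)}T(s)x\,ds\,\mu_n(dt)\]
is entire and bounded on $\overline{\C_+}$. It is the value at $x$ of the operator belonging to the function $\zeta\mapsto(f_n(\zeta)-f_n(z))/(z-\zeta)$. Hence \eqref{e.Q} holds with $u_n=f_n(A)x$, also for $z=0$. Proposition \ref{p.core} gives $y\in\ker A$, and \eqref{e.Q} at $z=0$ gives $y\in\overline{\ran}A$. So $y=0$.

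In case 1), let $e(\zeta)=\zeta(1+\zeta)^{-2}$, choose $\theta<\omega'<\omega_n$, and put
\[ Q_n(z)=\frac1{2\pi i}\int_{\partial\Se_{\omega'}}e(\zeta)\,\frac{f_n(\zeta)-f_n(z)}{z-\zeta}\,R(\zeta,A)x\,d\zeta .\]
This function is holomorphic on $\Se_{\omega'}$ and $O(1/|z|)$ on $\overline{\Se_\theta}\setminus\{0\}$. By the rules of the calculus,
\[ (z-A)Q_n(z)=e(A)f_n(A)x-f_n(z)e(A)x .\]
Proposition \ref{p.core} yields $e(A)y\in\ker A$. As $e(A)y\in\ran A$, we obtain $e(A)y=0$, that is, $y\in\ker A$. If $A$ is injective, we are done.

Otherwise we argue as in \cite[Section 11]{Ha20}. Each $g\in\cE_e$ acts on $\ker A$ as the scalar $g(0)$. Since $f_n(A)$ is defined, there is thus $g\in\cE_e$ with $gf_n\in\cE_e$ and $g(0)\ne0$. Each $h\in\cE_e$ satisfies $\ran(h(A)-h(0))\subseteq\overline{\ran}A$ \cite[Lemma 11.3]{Ha20}. So, modulo $\overline{\ran}A$,
\[ g(0)f_n(A)x\equiv g(A)f_n(A)x=(gf_n)(A)x\equiv g(0)f_n(0)x .\]
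As $f_n(0)\to0$, it follows that $y\in\overline{\ran}A$, and hence $y=0$.

b) For each operator $D$ occurring in the definition of $\tau_A^s$ and each $x$ we have $f_n(A)Dx=Df_n(A)x\to DLx$. By a), $DLx=0$. Hence $L=0$.
\end{proof}

\section{Sectorial Operators}\label{s.sec}

Theorem 11.4 of \cite{Ha20} is the case $\gamma=0$ of the second assertion in a) below.

\begin{thm}\label{t.sec}
{\rm a)} Let $A$ be sectorial, let $\ose(A)<\omega<\pi$, and let $\gamma\ge0$ satisfy $2\gamma\,\ose(A)<\pi$. Let $f_n\in H^\infty(\Se_\omega\cup\{0\})$ be such that $f_n(A)$ is defined, $f_n\to0$ pointwise on $\Se_\omega\cup\{0\}$, and
\[ |f_n(z)|\le C\exp\bigl(C|z|^\gamma+C|z|^{-\gamma}\bigr)\qquad(z\in\Se_\omega,\ n\in\N).\]
Then every weak limit of a sequence $(f_n(A)x)_n$ is zero. If the $f_n(A)$ are bounded and converge to $L$ in $\tau_A^s$, then $L=0$.

{\rm b)} Let $0<\omega_0<\pi$ and $\gamma=\pi/(2\omega_0)$. There are a Hilbert space operator $A$ with $\ose(A)=\omega_0$, an angle $\omega>\omega_0$, and $f_n\in\cE_e(\Se_\omega)$ such that $|f_n(z)|\le2^{-n}\exp(C|z|^\gamma)$ on $\Se_\omega\cup\{0\}$ and $f_n(A)\to I$ in norm.
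\end{thm}

\begin{proof}
a) Apply Theorem \ref{t.main} with $\theta\in(\ose(A),\omega)$ such that $2\gamma\theta<\pi$.

b) Let $-B$ generate the right shift semigroup on $L^2(0,1)$. It is contractive and vanishes for $t\ge1$. In particular it is not holomorphic, so $\ose(B)=\pi/2$. For $n\le N$ let
\[ g_{n,N}(z)=\Bigl(1+\frac zN\Bigr)^{-4N}\sum_{j=n+1}^{4N}\binom{4N}{j}\Bigl(\frac zN\Bigr)^j .\]
The sum is at most $\sum_{j>n}(4|z|)^j/j!\le2^{-n}\ue^{8|z|}$ in modulus. Also $|1+\zeta|^{-1}\le\ue^{C|\zeta|}$ on $\Se_{3\pi/4}$. So $|g_{n,N}(z)|\le2^{-n}\ue^{C|z|}$ on that sector, with $C$ independent of $n,N$. For $k\ge3N$,
\[ \|(1+B/N)^{-k}\|\le\int_0^1\frac{N^kt^{k-1}}{(k-1)!}\,dt=\frac{N^k}{k!}\le(\ue/3)^{3N}.\]
Since $\|(B/N)(1+B/N)^{-1}\|\le2$, the binomial theorem gives
\[ \|I-g_{n,N}(B)\|\le(n+1)(8N)^n(\ue/3)^{3N}.\]
Choose $N=N(n)$ such that this is below $1/n$. By the scaling and composition rules \cite[Section 3.1]{Ha06}, $A=B^{1/\gamma}$ is sectorial of angle exactly $\omega_0$, and $f_n(z)=g_{n,N(n)}(z^\gamma)$ satisfies $f_n(A)=g_{n,N(n)}(B)$. Any $\omega\in(\omega_0,\pi)$ with $\gamma\omega\le3\pi/4$ will do.
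\end{proof}

\section{Semigroup Generators}\label{s.sgr}

\begin{thm}\label{t.sgr}
Let $-A$ generate a bounded semigroup on $X$, and let $\sigma(A)\cap i\R$ be countable. Suppose that \eqref{log} holds, or that $X$ is a Hilbert space and \eqref{loglog} holds. Let $f_n\in\LM$ converge to zero pointwise on $i\R$, with
\[ \int_\R\frac{\log^+\sup_n|f_n(iy)|}{1+y^2}\,dy<\infty .\]
Then every weak limit of a sequence $(f_n(A)x)_n$ is zero, and $f_n(A)\to L$ in $\tau_A^s$ implies $L=0$.
\end{thm}

\begin{proof}
Conditions (H1) and (H2) hold with $\theta=\pi/2$, and \eqref{log} implies (H3). It remains to deduce (H3) from \eqref{loglog} on a Hilbert space. Let $M=\sup_t\|T(t)\|$ and $F=\langle R(\cdot,A)x,x'\rangle$ with unit vectors $x,x'$. For $\alpha>0$, Plancherel's theorem gives $\int_\R\|R(-\alpha+iy,A)x\|^2dy\le\pi M^2/\alpha$, and likewise for the adjoints. Hence $\int_\R|F'(-\alpha+iy)|\,dy\le\pi M^2/\alpha$, and
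\[ K(y):=\int_0^1\frac{|F'(-\alpha+iy)|}{\log^2(\ue/\alpha)}\,d\alpha \]
is integrable over $\R$.

For $iy\notin\sigma(A)$ put $r=\max(\ue,\|R(iy,A)\|)$. The resolvent identity yields $\|R(-\alpha+iy,A)\|\le(1+M)r$ for all $\alpha>0$. We integrate $F'$ from $-1+iy$ to $iy$ and split the path at $\alpha=r^{-2}$. Since $\log(\ue/\alpha)\le3\log r$ for $\alpha\ge r^{-2}$, we obtain
\[ |F(iy)|\le M+(1+M)^2+9(\log r)^2K(y).\]
So $\log^+|F(iy)|\le C+2\log\log r+K(y)$, and (H3) follows.
\end{proof}

Dominated pointwise convergence as above is compatible with sums and products. So \cite[Theorem 9.1]{Ha20} turns Theorem \ref{t.sgr} into a topological extension of the Hille--Phillips calculus. The condition on $\sup_n|f_n|$ cannot be relaxed.

\begin{prop}
Let $B$ be as in the proof of Theorem \ref{t.sec}, so that $R(\cdot,B)$ is bounded on $i\R$. Let $W:\R\to[1,\infty)$ be continuous with $\int_\R(1+y^2)^{-1}\log W(y)\,dy=\infty$. Then there are $f_n\in\LM$ with $|f_n(iy)|\le W(y)$, $f_n\to0$ locally uniformly on $\overline{\C_+}$, and $f_n(B)=\frac12I$.
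\end{prop}

\begin{proof}
Choose smooth functions $k_n$ with compact support in $\{|y|>n\}$ such that $0\le k_n\le\log W$ and $\int k_n(y)y^{-2}dy=\pi$. Put
\[ u_n(z)=\frac1\pi\int_\R\Bigl(\frac1{z-iy}+\frac1{iy}\Bigr)k_n(y)\,dy=\frac z\pi\int_\R\frac{k_n(y)}{y^2(1+iz/y)}\,dy .\]
Then $u_n\in\LM$, $\re u_n(iy)=k_n(y)$, and $u_n(z)\to z$ locally uniformly. As $e_1(B)=0$, the functions $f_n=\frac12(1-e_1\exp u_n)$ have the required properties.
\end{proof}

\part{Counterexamples}

\section{Statement and Preparations}\label{s.prep}

Let us call a bounded $C_0$-semigroup \emph{non-closable} if there are $f_n\in\LM$ with $\|f_n\|_\infty\to0$ such that $f_n(A)$ converges in norm to an operator $L\ne0$.

\begin{thm}\label{t.neg}
Let $\Lambda:\R_+\to[\ue,\infty)$ be increasing.
\begin{itemize}
\item[a)] If $\int_1^\infty y^{-2}\log\log\Lambda(y)\,dy=\infty$, there is a non-closable bounded $C_0$-semigroup on a Hilbert space with
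\begin{equation}\label{e.res}
\sigma(A)\cap i\R=\emptyset,\qquad\|R(iy,A)\|\le C\Lambda(|y|)\quad(y\in\R).
\end{equation}
\item[b)] If $\int_1^\infty y^{-2}\log\Lambda(y)\,dy=\infty$, there is a non-closable contraction $C_0$-semigroup on a Banach space satisfying \eqref{e.res}.
\item[c)] Let $E$ be the ternary Cantor set. There is a non-closable $C_0$-group of isometries with $\sigma(A)\subseteq iE$ and $\|R(iy,A)\|\le C/\dist(y,E)$. In particular, \eqref{log} holds.
\end{itemize}
\end{thm}

\begin{rems}
1) Together with Theorem \ref{t.sgr}, this shows that all bounded $C_0$-semigroups satisfying \eqref{e.res} are closable if and only if the integral in b) converges. On Hilbert spaces the same holds with the integral in a). Individual semigroups may do better. For a contraction semigroup on a Hilbert space, the unitary dilation shows that $f_n(A)\to0$ strongly whenever $f_n\to0$ pointwise and boundedly on $i\R$.

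2) The $f_n$ can be taken to be polynomials in $(1+z)^{-1}$. Indeed, $f_n/(1+z)$ can be approximated by such polynomials in $\LM$, and $L(1+A)^{-1}\ne0$. So closability at the critical angle fails for the elementary sectorial calculus as well.
\end{rems}

Let $\cA$ be the algebra of bounded continuous functions on $\overline{\C_+}$ that are holomorphic in $\C_+$. For real $\chi\in C_c^\infty(\R)$ put
\[ \tilde\chi(z)=\frac1\pi\int_\R\frac{\chi(s)}{z-is}\,ds .\]
Then $\tilde\chi$ and all its derivatives belong to $\cA$, and $\re\tilde\chi$ is the Poisson integral of $\chi$.

\subsection{A Deformed Half-Plane}

Let $\Lambda$ be as in a) or b). Put $\delta_k=c\,\Lambda(2^{k-2})^{-1/2}$ for $k\ge0$, where $0<c\le1/10$. Then $\delta_k\searrow0$, and
\begin{equation}\label{e.div}
\sum_k2^{-k}\log\log\frac1{\delta_k}=\infty\ \text{ in case a)},\qquad\sum_k2^{-k}\log\frac1{\delta_k}=\infty\ \text{ in case b)}.
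\end{equation}
Fix a smooth $\chi$ with $\mathbf 1_{[-1,1]}\le\chi\le\mathbf 1_{[-5/4,5/4]}$ and define
\[ \varphi(z)=z+\eta(z),\qquad\eta(z)=\sum_{k\ge0}(\delta_k-\delta_{k+1})\tilde\chi(2^{-k}z),\qquad Z=\varphi(\overline{\C_+}).\]
We take $c$ so small that $|\eta|,|\eta'|,|\eta''|\le1/10$. Let $J_k=[\frac34 2^k,\frac78 2^k]$. Then $\re\varphi(z)\ge\re z$, and for $x\ge0$
\begin{equation}\label{e.phi}
\begin{gathered}
\re\varphi(iy)\ge\delta_k\quad(|y|\le2^k),\qquad\re\varphi(iy)=\delta_k\quad(y\in J_k),\\
|\re\varphi(x+iy)-\re\varphi(iy)-x|\le x/10 .
\end{gathered}
\end{equation}
Given $y$, let $k\ge0$ be minimal with $2^k\ge|y|+1$. If $|\varphi(z)-iy|<1/10$, then $|\im z|\le2^k$ and so $\re\varphi(z)\ge\delta_k$. Hence $\dist(iy,Z)\ge\delta_k$. If $|y|\ge1$ then $2^{k-2}\le|y|$, and otherwise $k\le1$. Therefore $\dist(iy,Z)^{-2}\le C\Lambda(|y|)$ for all $y$. Letting $\lambda\to-iy$, we see that \eqref{e.res} follows once we know that
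\begin{equation}\label{e.dd}
\|(\lambda+A)^{-1}\|\le d^{-1}+d^{-2},\qquad d=\dist(-\lambda,Z),\quad\re\lambda>0 .
\end{equation}

\subsection{Moving a Point Evaluation to Infinity}

The divergence in \eqref{e.div} enters only through the next lemma.

\begin{lem}\label{l.move}
There is $x_0\in(0,1]$ with the following property. Let $K\subseteq\N$ and $M_k\ge1$ satisfy $\sum_{k\in K}2^{-k}\log M_k=\infty$, and let $\eps>0$, $n\in\N$. Then there are a finite set $I\subseteq K\cap[n,\infty)$ and a function $U$ with $(1-z^2)U\in\cA$ such that
\begin{gather*}
G(1)=\int_\R(GU)(iy)\,dy\quad(G\in\cA),\qquad\int_{\R\setminus\bigcup_{k\in I}J_k}|U(iy)|\,dy\le\eps,\\
|U|+|U'|\le\eps4^{-k}M_k\quad\text{on }[0,x_0]+iJ_k\quad(k\in I).
\end{gather*}
\end{lem}

\begin{proof}
Fix a smooth $\chi_0\ne0$ with $0\le\chi_0\le\mathbf 1_{J_0}$ and put
\[ h(z)=\sum_{k\in I}\log M_k\cdot\tilde\chi_0(2^{-k}z),\qquad\ell=\re h(1),\qquad U(z)=\frac{\ue^{h(z)-h(1)}}{\pi(1-z^2)} .\]
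The first identity is Poisson's formula. Since $\re\tilde\chi_0(2^{-k})\asymp2^{-k}$, we have $\ell\asymp\sum_{k\in I}2^{-k}\log M_k$. Hence $\|h'\|_\infty\le C_0\ell$ with an absolute constant $C_0\ge1$. Let $x_0=1/(2C_0)$. Off the intervals $J_k$, $k\in I$, we have $\re h(iy)=0$, so the second integral is at most $\ue^{-\ell}$. On $[0,x_0]+iJ_k$ we have $\re h\le\log M_k+\ell/2$, and so
\[ |U|+|U'|\le C(1+\ell)\ue^{-\ell/2}4^{-k}M_k .\]
By choosing $I$ we can make $\ell$ as large as we like.
\end{proof}

\section{The Hilbert Space Example}\label{s.hil}

In this section $\Lambda$ is as in Theorem \ref{t.neg} a), and $dS$ denotes area measure.

\begin{lem}\label{l.step}
There is $c_0\ne0$ such that for each $\sigma>0$ one can find
\begin{itemize}
\item[1)] $f\in\LM$ with $\|f\|_\infty\le\sigma$ and $f'$ bounded,
\item[2)] a Borel function $a$ with $|a|\le1$ that vanishes outside a compact subset of $\{0<\re z\le1,\ \im z\ge1/\sigma\}$ of area at most $\sigma$,
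\item[3)] a complex measure $\nu$ on $\overline{\C_+}$ with $\|\nu\|\le\sigma$,
\end{itemize}
such that
\[ \int a\,(f'\circ\varphi)\,G\,dS=c_0G(1)+\int G\,d\nu\qquad(G\in\cA).\]
\end{lem}

\begin{proof}
Let $q=100$ and $F(w)=\sum_{j\ge1}j^{-2/3}\exp(-q^jw)$. If $q^{-j}\le\re w\le2q^{-j}$, the $j$-th term dominates the derivative:
\[ |F'(w)|\ge j^{-2/3}q^j\Bigl(\ue^{-2}-\sum_{l\ge1}(l+1)q^{-l}-\sum_{l\ge1}q^l\ue^{-q^l}\Bigr)\ge\tfrac1{10}j^{-2/3}q^j .\]
As a function of $\ue^{-w}$, $F$ belongs to $H^2$ of the disc. Hence $F=p_1/p_2$, where $p_1,p_2$ are power series in $\ue^{-w}$, bounded by $1$ on $\C_+$, and $p_2$ has no zeros. From $p_2^2F'=p_1'p_2-p_1p_2'$ we obtain
\begin{equation}\label{e.low}
\max(|p_1'(w)|,|p_2'(w)|)\ge\tfrac1{20}|p_2(w)|^2j^{-2/3}q^j\qquad(q^{-j}\le\re w\le2q^{-j}).
\end{equation}
Put $P=(p_2\circ\varphi)^2\in\cA$ and $c_0=P(1)$.

Let $N_k$ be the largest integer with $q^{-2N_k}\ge10\delta_k$, let $K=\{k\in\N:N_k\ge2^k\}$, and put $M_k=N_k^{1/6}$ for $k\in K$. The indices outside $K$ contribute only a finite amount to the first series in \eqref{e.div}. So Lemma \ref{l.move} applies and yields $I$ and $U$, with $\eps$ small and $n$ large. For $k\in I$ and $N_k<j\le2N_k$ let
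\[ R_{k,j}=[1.2\,q^{-j},1.6\,q^{-j}]+iJ_k .\]
For large $n$ the union of these rectangles is a compact set as in 2), and $1.6\,q^{-j}\le x_0$. By \eqref{e.phi}, $q^{-j}\le\re\varphi\le2q^{-j}$ on $R_{k,j}$. Define
\[ v=2.5\,q^jN_k^{-1}PU\ \text{ on }R_{k,j},\qquad v=0\ \text{ elsewhere}.\]

Apply Cauchy's theorem to $GPU$ on the rectangle $[0,x]+iJ_k$, where $x\le2q^{-N_k}$. The two horizontal sides contribute the integral of $G$ against a measure of norm at most $4q^{-N_k}\eps4^{-k}M_k\le4\eps4^{-k}$. Now average over $x$ with the probability density that equals $2.5\,q^j/N_k$ on each $[1.2\,q^{-j},1.6\,q^{-j}]$, and sum over $k$. By Lemma \ref{l.move},
\begin{equation}\label{e.v}
\int vG\,dS=c_0G(1)+\int G\,d\nu',\qquad\|\nu'\|\le C\eps .
\end{equation}

Let $f=\frac\sigma2(\xi_1p_1+\xi_2p_2)$, where $\xi_1,\xi_2$ are independent and uniformly distributed in the unit disc. Put $D(w)=\frac\sigma2\max_i|p_i'(w)|$. The probability that $|f'(w)|<s$ is at most $\min(1,s^2/D(w)^2)\le s/D(w)$. By \eqref{e.low}, for $z\in R_{k,j}$ the probability that $|f'(\varphi(z))|<|v(z)|$ is therefore at most
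\[ C\eps\sigma^{-1}M_kN_k^{-1/3}=C\eps\sigma^{-1}M_k^{-1}.\]
The integral of $|v|$ over $\bigcup_jR_{k,j}$ is at most $\eps2^{-k}M_k$. By Fubini's theorem we can thus fix $\xi_1,\xi_2$ such that the integral of $|v|$ over $\{|f'\circ\varphi|<|v|\}$ is at most $C\eps^2/\sigma$.

Put $a=v/(f'\circ\varphi)$ where $0<|v|\le|f'\circ\varphi|$, and $a=0$ elsewhere. By \eqref{e.v}, the asserted identity holds with $\|\nu\|\le C\eps+C\eps^2/\sigma$, which is below $\sigma/2$ for small $\eps$. Finally replace $f$ by $f(\cdot+t)$. For $t>0$ this function satisfies 1), and for small $t$ the measure $\nu$ changes by less than $\sigma/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.neg} a)]
We apply Lemma \ref{l.step} with numbers $\sigma_n\le4^{-n}$ and obtain $f_n$ and $a_n$. Inductively, we take $\sigma_n$ so small that the support of $a_n$ misses the earlier supports, that $\sigma_n\|f_j'\|_\infty\le4^{-n}$ for $j<n$, and that
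\[ \sum_{j<n}\int|a_j|\,|f_n'\circ\varphi|\,dS\le4^{-n}.\]
The last condition can be met by Cauchy's estimates. Then $a=\sum_na_n$ satisfies $|a|\le1$, vanishes for $\re z>1$, and
\begin{equation}\label{e.lim}
\int a\,(f_n'\circ\varphi)\,G\,dS=c_0G(1)+\int G\,d\nu_n\quad(G\in\cA),\qquad\|\nu_n\|\le3\cdot4^{-n}.
\end{equation}
So $\mu=\sum_n2^n|\nu_n|$ is a finite measure. Let $H$ be the completion of $\cA\cap H^2(\C_+)$ in the Hilbert norm
\[ \|g\|^2=\int_\R|g(iy)|^2\,dy+\int|g|^2\,d\mu ,\]
and let $H'$ be its dual. This norm dominates $|g(1)|$ and the $L^2$-norm of $g$ on every vertical line in $\C_+$. For $f\in\LM$ let $M_f$ be multiplication by $f\circ\varphi$ on $H$, and define $B_f:H\to H'$ by
\[ \langle B_fg,h\rangle=\int a\,(f'\circ\varphi)\,gh\,dS .\]
Then
\begin{equation}\label{e.B}
\|M_f\|\le\sup_Z|f|,\qquad\|B_f\|\le\int_0^1\sup_y|f'(\varphi(x+iy))|\,dx .
\end{equation}
As $\re\varphi(z)\ge\re z$, this gives $\|B_{e_t}\|\le\int_0^1t\ue^{-tx}dx\le\min(1,t)$, and in general $\|B_f\|\le\|f\|_{\LM}$. By the product rule,
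\[ \Pi(f)=\begin{pmatrix}M_f'&B_f\\0&M_f\end{pmatrix}\]
defines a representation of $\LM$ on the Hilbert space $H'\oplus H$. The semigroup $(M_{e_t})$ is strongly continuous by dominated convergence, and so is its adjoint. Hence $T(t)=\Pi(e_t)$ is a $C_0$-semigroup with $\|T(t)\|\le2$. By Fubini's theorem, $f(A)=\Pi(f)$. For $f(w)=(\lambda+w)^{-1}$, \eqref{e.B} yields \eqref{e.dd} and hence \eqref{e.res}.

Finally, $\|M_{f_n}\|\le\|f_n\|_\infty\to0$, and by \eqref{e.lim}
\[ |\langle B_{f_n}g,h\rangle-c_0g(1)h(1)|\le\int|gh|\,d|\nu_n|\le2^{-n}\|g\|\,\|h\| .\]
So $f_n(A)$ converges in norm to an operator of rank one.
\end{proof}

The limit has square zero. This is why multiplicative functionals, as used in \cite[Section 13.2]{Ha20}, do not detect it.

\section{The Banach Space Examples}\label{s.ban}

Both remaining examples come from the following construction. We write $b(g)=\int g\,db$ and $\|g\|_Z=\sup_Z|g|$.

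\begin{lem}\label{l.glue}
Let $Z\subseteq\overline{\C_+}$ be closed and let $\psi$ be a probability measure on $Z$. Let $\cG_1$ be a multiplicatively closed set of continuous functions on $Z$, bounded by $1$ and containing $e_t$ for all $t\ge0$. Let $\cW$ be the linear span of $\cG_1\cdot\LM$. Suppose that for each $\sigma>0$ there are $f\in\LL$ and a complex measure $b$ on $Z$ with
\begin{equation}\label{e.hyp}
\|f\|_\infty\le\sigma,\qquad\sup_{g\in\cG_1}|b(g)|\le\sigma,\qquad|b(fg)-\psi(g)|\le\sigma\|g\|_Z\quad(g\in\cW).
\end{equation}
Then there is a non-closable contraction $C_0$-semigroup whose Hille--Phillips calculus extends to a representation $\Pi$ of $\cW$ with $\|\Pi(g)\|\le1$ for $g\in\cG_1$.
\end{lem}

\begin{proof}
We choose numbers $\sigma_n\le4^{-n-1}$ inductively and let $f_n,b_n$ be as in \eqref{e.hyp}. By Fubini's theorem,
\begin{equation}\label{e.fub}
|b_n(gh)|\le\sigma_n\|h\|_{\LM}\qquad(g\in\cG_1,\ h\in\LM).
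\end{equation}
Put $B_n=b_1+\dots+b_n$. For $n\ge2$ put $h_n=2^nf_{n-1}$ and $g_n=2^nf_n-h_n$, and let $\cG_n$ be the semigroup generated by $\cG_{n-1}$ and $g_n$. We have $\|h_n\|_\infty\le2^{-n}$ and $\|g_n\|_\infty\le1/2$. On $\LL$ the spectral radius is the supremum norm, so these functions are power-bounded in $\LM$. By \eqref{e.hyp} and \eqref{e.fub}, we can thus take $\sigma_n$ so small that $\sigma_n\|f_j\|_{\LM}\le2^{-n}$ for $j<n$ and
\begin{align}
|B_n(f_ng)-\psi(g)|&\le4^{-n}\|g\|_Z&&(g\in\cW),\label{e.c1}\\
|b_n(h_n^pg)|&\le2^{-n}&&(g\in\cG_{n-1},\ p\ge0,\ n\ge2).\label{e.c2}
\end{align}
By \eqref{e.fub}, $b=\sum_nb_n$ is a well-defined linear functional on $\cW$.

We claim that $b$ is bounded on $\cG=\bigcup_n\cG_n$. On $\cG_1$ this is clear. Any other element has the form $g=g_ng'$, where $g'=g_n^pg''$ with $n\ge2$, $p\ge0$ and $g''\in\cG_{n-1}$. By \eqref{e.c2}, $\sum_{j>n}|b_j(g)|\le1$. Further,
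\[ B_n(g)=2^n\bigl(B_n(f_ng')-B_{n-1}(f_{n-1}g')\bigr)-b_n(h_ng').\]
By \eqref{e.c1}, the first term is at most $5\cdot2^{-n}$ in modulus. For the second, write
\[ g_n^p=(-h_n)^p+2^nf_nV,\qquad V=\sum_{i=0}^{p-1}g_n^i(-h_n)^{p-1-i},\qquad\|V\|_\infty\le p2^{1-p}\le1 .\]
Then \eqref{e.c2} and \eqref{e.hyp} give
\[ |b_n(h_ng')|\le|b_n(h_n^{p+1}g'')|+|b_n(f_n\cdot2^nh_nVg'')|\le1+2 .\]
This proves the claim.

Put $\|g\|=\sup_{F\in\cG}|b(Fg)|$ for $g\in\cW$. Multiplication by an element of $\cG$ is contractive for this seminorm. If $h$ is the Laplace transform of $\mu$, then $b(Fgh)=\int b(Fe_tg)\,\mu(dt)$, by \eqref{e.fub} and dominated convergence. So $\|gh\|\le\|g\|\,\|h\|_{\LM}$. As $\|\mathbf 1\|<\infty$, the seminorm is finite on $\cW$. Let $X$ be the Hausdorff completion of the span of $\cG_1\cdot\LL$, and let $\Pi(g)$ be multiplication by $g$. Translation is continuous in $L^1(\R_+)$, so $T(t)=\Pi(e_t)$ is a contraction $C_0$-semigroup, and $f(A)=\Pi(f)$ for $f\in\LM$.

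Since $\|\Pi(g_n)\|\le1$, we have $\|f_n(A)-f_{n-1}(A)\|\le2^{-n}$. So $f_n(A)$ converges in norm to some $L$. For $r(w)=(1+w)^{-1}$, \eqref{e.fub} and \eqref{e.c1} give $b(f_nr)\to\psi(r)$. Hence $\|Lr\|\ge|\psi(r)|>0$, because $\re r>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.neg} b)]
Let $Z=\varphi(\overline{\C_+})$ and let $\psi$ be the point mass at $\varphi(1)$. Let $\cG_1$ consist of the functions $\kappa e_t$, where $t\ge0$ and $\kappa$ is rational with $\|\kappa\|_Z+\|\kappa'\|_Z\le1$. The bound $\|\Pi(g)\|\le1$ on $\cG_1$ then yields \eqref{e.dd}. So it suffices to verify \eqref{e.hyp}.

Fix a smooth $\chi_1$ with values in $[0,1]$, supported in $(\frac12,1)$ and equal to $1$ on $[0.7,0.9]$. For $\lambda\ge1$ put
\[ \gamma_\lambda(s)=\chi_1(s)\ue^{-i\lambda s^2},\qquad c_\lambda(t)=\frac1{2\pi}\int\gamma_\lambda(s)\ue^{ist}ds,\]
\[ \Phi_\lambda(w)=\int_0^\infty\ue^{-wt}c_\lambda(t)\,dt=\frac1{2\pi}\int\frac{\gamma_\lambda(s)}{w-is}\,ds .\]
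For $t\le0$, integration by parts gives $|c_\lambda(t)|\le C(|t|+\lambda)^{-4}$. By Fourier inversion, $\Phi_\lambda(is)-\gamma_\lambda(s)$ and its first two derivatives are therefore $O(1/\lambda)$, uniformly in $s$. In particular, $\|\Phi_\lambda'\|_\infty+\|\Phi_\lambda''\|_\infty\le C\lambda^2$. If $\im w\notin(0.45,1.4)$, integration by parts in the last integral gives $|\Phi_\lambda(w)|+|\Phi_\lambda'(w)|\le C/\lambda$.

Let $\lambda_k=\delta_k^{-1/3}$, $K=\{k\in\N:\lambda_k\ge2^k\}$ and $M_k=\lambda_k^{1/4}$. By \eqref{e.div}, Lemma \ref{l.move} applies and yields $I$ and $U$, with $\eps$ small and $n$ large. Put
\[ f_0(w)=\sum_{k\in I}\Phi_{\lambda_k}(2^{-k}w)\in\LL .\]
The functions $\gamma_{\lambda_k}(2^{-k}\cdot)$ have disjoint supports, so $\|f_0\|_\infty\le1+C\sum_{k\in I}\lambda_k^{-1}\le2$ for large $n$. By \eqref{e.phi}, $\varphi(iJ_k)=\delta_k+iJ_k'$ with an interval $J_k'\subseteq2^k[0.7,0.9]$. The estimates above show that for $k\in I$ and $s\in J_k'$
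\[ f_0(\delta_k+is)=\exp(-i\lambda_k4^{-k}s^2)+r_k(s),\]
where, for large $n$,
\[ \sup|r_k|+\sup|r_k'|\le C\Bigl(\delta_k\lambda_k^2+\sum_{j\in I}\lambda_j^{-1}\Bigr)\le\tfrac12 .\]
We define
\[ f=\frac\sigma2f_0,\qquad b(g)=\sum_{k\in I}\int_{J_k}U(iy)\,\frac{g(\varphi(iy))}{f(\varphi(iy))}\,dy .\]
For $g\in\cW$ we have $g\circ\varphi\in\cA$, so Lemma \ref{l.move} gives $|b(fg)-\psi(g)|\le\eps\|g\|_Z$.

It remains to estimate $b(\kappa e_t)$. Substituting $s=\im\varphi(iy)$ and expanding $1/f_0$ in a geometric series, we find
\[ b(\kappa e_t)=\frac2\sigma\sum_{k\in I}\ue^{-t\delta_k}\sum_{p\ge0}(-1)^p\int_{J_k'}u_k(s)r_k(s)^p\exp\bigl(i(p+1)\lambda_k4^{-k}s^2-its\bigr)\,ds .\]
Here $u_k(s)=U(iy)\kappa(\delta_k+is)\,dy/ds$. The $C^1$-norm of $u_kr_k^p$ is at most $C\eps4^{-k}M_k2^{-p}$. Van der Corput's lemma \cite[VIII.1.2]{St} states that
\[ \Bigl|\int_J u\,\ue^{i\phi}\Bigr|\le C\bigl(\inf|\phi''|\bigr)^{-1/2}\Bigl(\sup|u|+\int_J|u'|\Bigr)\]
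for real $\phi$ and any interval $J$. So each integral is at most $C\eps2^{-p}M_k\lambda_k^{-1/2}\le C\eps2^{-p}2^{-k/4}$. Thus $|b(\kappa e_t)|\le C\eps/\sigma$, and \eqref{e.hyp} holds for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.neg} c)]
We identify $Z=iE$ with $E$. Let $\psi$ be the Cantor measure, and let $\cG_1$ consist of the restrictions to $E$ of the Fourier transforms of measures on $\R$ of norm at most $1$. We use the Rudin--Shapiro recursion
\[ P_0=Q_0=1,\qquad P_{j+1}=P_j+\ue^{-id_jt}Q_j,\qquad Q_{j+1}=P_j-\ue^{-id_jt}Q_j,\]
with $d_j=2\cdot3^{-j-1}$. Then $|P_n|^2+|Q_n|^2=2^{n+1}$, and $P_n(t)=\sum\pm\ue^{-iat}$, where $a$ runs through the left endpoints of the $2^n$ Cantor intervals of generation $n$. Let $\vartheta_n$ take the corresponding sign on each of these intervals. By self-similarity,
\[ \Bigl|\int\ue^{-ist}\vartheta_n(s)\,\psi(ds)\Bigr|\le2^{-n}|P_n(t)|\le2^{(1-n)/2}\qquad(t\in\R).\]
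So $b=\sigma^{-1}\vartheta_n\psi$ satisfies the second condition in \eqref{e.hyp} for large $n$.

Since $E$ is a compact null set, the Rudin--Carleson theorem \cite[Chapter III]{Ga} extends $\vartheta_n$ to a function in $\cA$ of norm $1$ that tends to zero at infinity. Such functions are uniform limits of elements of $\LL$. Hence there is $f_0\in\LL$ with $\|f_0\|_\infty\le1$ and $\|f_0-\vartheta_n\|_Z\le\sigma$. Then $f=\sigma f_0$ satisfies the other two conditions, and Lemma \ref{l.glue} applies.

As $e_t\in\cG_1$ for all real $t$, the semigroup extends to a group of isometries. Let $d=\dist(y,E)>0$, and fix a smooth $\chi_2$ that vanishes near $0$ and equals $1$ outside $(-1,1)$. The function
\[ \kappa(s)=\frac{\chi_2((s-y)/d)}{i(y-s)}\]
is the Fourier transform of an integrable function of norm $C/d$, and it agrees with $(iy-w)^{-1}$ on $Z$. So $\Pi(\kappa)$ is the inverse of $iy-A$, and $\|R(iy,A)\|\le C/d$. Finally, \eqref{log} holds because $\sum_nn(2/3)^n<\infty$.
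\end{proof}

\end{document}
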